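\documentclass[prd,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\HH{{\cal H}}
\def\ep{\epsilon}
\begin{document}

\title{Geometric reheating at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The production of non-minimally coupled scalars by the oscillating curvature
is followed analytically through gravitational backreaction. In a limit of
large $|\xi|$ and small initial fluctuations, the multimode mean-field
Einstein equations are proved to converge to a simple impact system, for any
non-negative inflaton potential and either sign of $\xi$, as long as no impact
is grazing. The Ricci scalar locks to $-m_\chi^2/\xi$, the variance reaches
order $M_P^2/|\xi|$ and bounces elastically off zero, and the gradient energy
vanishes. For a quadratic inflaton and bosons with $m_\chi^2\propto\xi>0$, the
produced energy then redshifts as $a^{-2}$ and comes to dominate the universe.
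Under a stated restriction on the momentum cutoff, its ratio to the inflaton
energy is of order $\min(a,\sqrt\xi)$ at all late times.
\end{abstract}
\maketitle

\section{Introduction}

A scalar $\chi$ with a coupling $\xi R\chi^2$ is amplified after inflation even
if it has no direct interaction with the inflaton $\phi$. Bassett and Liberati
\cite{BL}, who called this {\em geometric reheating}, found Floquet indices of
order $|\xi|^{1/2}$ and the production of bosons much heavier than the
inflaton. They suggested that such fields might dominate the universe, but
their calculation was linear and they left the backreaction open.

The linear stage is now well understood as a tachyonic resonance
\cite{Dufaux,MN}. Its end is less clear. Tsujikawa, Maeda and Torii \cite{TMT}
used a linearized mean-field equation in the Einstein frame. For large positive
$\xi$ they found a peak variance $\propto\xi^{-3/2}$ and a suppressed yield of
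heavy bosons. Figueroa {\em et al.} \cite{FFOS} put the self-consistent Jordan
frame equations on the lattice, and Figueroa and Loayza \cite{FL} found in this
way that a light $\chi$ does not overtake a quadratic inflaton. For kination,
where $R$ does not oscillate, simulations and a fixed-point argument give
$R\to0$ and $\langle\chi^2\rangle\to M_P^2/\xi$, with subdominant gradients
\cite{FOS}.

Here we determine the nonlinear evolution of the Jordan frame equations at
strong coupling, including the oscillating case (sections \ref{sec:back} and
\ref{sec:limit}). We then prove that heavy bosons do overtake a quadratic
inflaton, and find the order of their final abundance (section
\ref{sec:mass}).

Several ingredients have appeared elsewhere. For a homogeneous, non-minimally
coupled inflaton it is known that the canonical field is proportional to
$|\xi|\chi^2$ over a wide range \cite{BGS}, and that its zero crossings produce
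spikes \cite{EJMN}. A potential linear in the modulus of a field has mean
equation of state $-1/3$ \cite{Turner}. Inequality constraints on curvature are
postulated in \cite{FZ}, whereas ours arises dynamically. To control the
spectrum we adapt Uhlenbeck's integrals of the Neumann model \cite{BT} to a
sphere of varying radius.

We take a flat FLRW metric, a homogeneous inflaton with $C^2$ potential
$V\ge0$, and units with $M_P^{-2}=8\pi G_N=1$. The field $\chi$ has mass
$m_\chi$ and no self-interaction. In a periodic box with a cutoff it is
described by real amplitudes $\chi_i$ with comoving momenta
$0<k_i\le k_{\max}$.\footnote{These are the real and imaginary parts of the
mode functions of a Gaussian state, or the Fourier coefficients of a lattice
field. Equations (\ref{mode})--(\ref{trace}) are those of \cite{FFOS} for a
homogeneous inflaton and a free $\chi$. Sourcing the metric by averages is the
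leading approximation for a large number of fields \cite{HH}. All our results
concern this system.} Define
\begin{gather}
s=\langle\chi^2\rangle=\sum_i\chi_i^2,\qquad K=\sum_i\dot\chi_i^2,\qquad
G=a^{-2}\sum_ik_i^2\chi_i^2,\qquad F=1-\xi s,\nonumber\\
\rho=\tfrac12\dot\phi^2+V,\qquad T=4V-\dot\phi^2,\qquad R=6(\dot H+2H^2).
\end{gather}
The equations of motion are
\begin{gather}
\ddot\chi_i+3H\dot\chi_i+\left(k_i^2/a^2+m_\chi^2+\xi R\right)\chi_i=0,\qquad
\ddot\phi+3H\dot\phi+V'=0,\label{mode}\\
3H(HF+\dot F)=\rho+\tfrac12(K+G+m_\chi^2s),\label{fried}\\
FR+3(\ddot F+3H\dot F)=T-K+G+2m_\chi^2s.\label{trace}
\end{gather}
We fix $\phi$ and $\dot\phi$ at a time $t_0$, with $\rho>0$, $a=1$ and $H>0$.
The letter $C$ denotes positive constants independent of $\xi$, and $A\asymp B$
means $C^{-1}\le A/B\le C$.

\section{Non-minimal backreaction}\label{sec:back}

\subsection{The equation for the variance}

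Put $\ep={\rm sgn}\,\xi$, $\nu=|\xi|^{1/2}$ and $m_\chi=\nu\mu$, with
$\mu\ge0$ fixed and $\nu$ large. Let
\begin{equation}
x=|\xi|s,\qquad N=\mu^2+\ep R,\qquad g=\mu^2(1+\ep x)+\ep T,\qquad
c=3-\frac1{2\xi},\qquad\delta=\frac1{|6\xi-1|}.
\end{equation}
Thus $F=1-\ep x$, and the effective mass squared of $\chi$ is $\nu^2N$. The
mode equation gives $\ddot x+3H\dot x=2|\xi|(K-G-Nx)$. Combining this with
(\ref{trace}), we obtain the exact relations
\begin{equation}
c(\ddot x+3H\dot x)=N-g=\frac{K-G-gx}{x+\delta}.\label{ball}
\end{equation}
One may picture $x\ge0$ as the height of a ball, $g$ as its weight and $N$ as
the force exerted by the floor.

The Einstein frame scale factor is $\alpha=a\sqrt F$. Set
$\HH=\dot\alpha/\alpha=H+\dot F/2F$, so that $h=\HH/\sqrt F$ is the Einstein
frame Hubble rate. Equations (\ref{fried}) and (\ref{trace}) become
\begin{gather}
3F^2h^2=\rho+\rho_\chi,\qquad
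\rho_\chi\equiv\tfrac12(K+G+\mu^2x)+\frac{3\dot x^2}{4F},\label{energy}\\
\dot h=-\frac1{2F^{3/2}}
\left(\dot\phi^2+K+\frac G3+\frac{3\dot x^2}{2F}\right).\label{hdot}
\end{gather}

On any bounded time interval, $F$, $1/F$, $H$, $\dot x$, $K$, $G$, $\phi$,
$\dot\phi$ and $\dot h$ are bounded uniformly in $\xi$, for the small initial
fluctuations considered below. Indeed, the right side of (\ref{fried}) is
positive, so $a$ and $aF$ both keep increasing. Hence $F>0$, $0<H<2\HH$ and
$|\dot F|<2F\HH$, while $h$ and $\rho$ decrease. For $\ep=1$ we have $F\le1$.
For $\ep=-1$, the quantity $y=c\dot x+6H$ obeys
$\dot y=-3cH\dot x-12H^2+\mu^2x+T$. So $\dot y\le\mu^2x+4\rho$ when $\dot x>0$,
and $y\le6h\sqrt F$ when $\dot x\le0$. It follows that
$\dot x\le C(1+\sup_{[t_0,t]}x)$, and Gronwall's inequality bounds $F$ from
above. In both cases $|\dot F|/F<2h\sqrt F$ then bounds $1/F$, and
(\ref{energy},\ref{hdot}) bound the rest.

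\subsection{The reflecting orbit}

Let $a_0,H_0,R_0$ belong to the solution without $\chi$, and put
$g_0=\mu^2+\ep R_0$. The usual WKB exponent \cite{Dufaux} for the squared
amplitude of the mode $k=\nu p$ is $\nu S(p,t)$, where
\begin{equation}
S(p,t)=2\int_{t_0}^t\left[\max(0,-g_0-p^2/a_0^2)\right]^{1/2}dt'.
\end{equation}
We let $\nu\to\infty$ under the following assumptions, with $\ell>0$ fixed.
\begin{enumerate}
\item[(i)] $k_{\max}\le e^{o(\nu)}$. Any power of $|\xi|$ is allowed.
\item[(ii)] At $t_0$, $s+K\le e^{-\ell\nu+o(\nu)}$, and some two amplitudes
with a common momentum $k=o(\nu)$ satisfy
$|\chi_i\dot\chi_j-\chi_j\dot\chi_i|\ge e^{-\ell\nu-o(\nu)}$.
\item[(iii)] There are times $t_0\le t_a<t_*$ with $g_0\ge0$ on $[t_0,t_a)$,
$g_0<0$ on $(t_a,t_*]$, and $S(0,t_*)=\ell$.
\end{enumerate}
If time is measured in units of the inverse inflaton mass, vacuum variances
carry a factor $(m_\phi/M_P)^2$. Assumption (ii) then holds for normalized
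vacuum modes with $(m_\phi/M_P)^2=e^{-\ell\nu}$. Assumption (iii) says that the
coupling is strong enough for backreaction to begin within the first tachyonic
interval.

The {\em reflecting orbit} is defined as follows. Up to $t_*$ it is the
solution without $\chi$, with $x=0$. From $t_*$, starting with $x=\dot x=0$, it
obeys the inflaton equation and
\begin{equation}
R=-\ep\mu^2,\qquad 3(\ddot x+3H\dot x)=-g,\qquad
3H(HF+\dot F)=\rho+\tfrac12\mu^2x\label{flight}
\end{equation}
as long as $x>0$. We call such an interval a flight. When $x$ returns to zero,
$a,\phi,\dot\phi$ are continuous and
\begin{equation}
\dot x_+=-\dot x_-,\qquad H_+=H_--\ep\dot x_-=\frac{\rho}{3H_-}.\label{jump}
\end{equation}
Thus $h$ is continuous at these impacts. Equations (\ref{energy},\ref{hdot})
and the bounds above hold on the orbit, with $K=G=\delta=0$ and $c=3$.

A flight beginning at $t_n$ can be integrated. As differentiation confirms,
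\begin{equation}
H^2=\frac{\rm const}{a^4}-\frac{\ep\mu^2}{12},\qquad
x(t)=\ep\,aH\int_{t_n}^t\left(1-\frac\rho{3H^2}\right)\frac{dt'}a.
\label{quad}
\end{equation}
The inflaton therefore moves in a known geometry, and the flight ends when the
integral returns to zero.

We say that the orbit {\em grazes} at a time later than $t_*$ if $x$ and
$\dot x$ both tend to zero there. Since $\ddot x$ is bounded in flight, impacts
cannot accumulate before such a time. The quantity
\begin{equation}
B=\tfrac32\dot x^2+(\mu^2+\ep T)x+\tfrac12\ep\mu^2x^2,\qquad
\dot B=-9H\dot x^2+\ep\dot Tx,\label{B}
\end{equation}
is continuous at impacts. If $\mu^2+\ep T>0$ and $x$ is small, then locally
$|\dot B|\le CB$ and $B$ cannot reach zero. Hence grazing requires
$\mu^2+\ep T\le0$.

\medskip\noindent{\bf Result 1.} {\em Assume (i)--(iii), and let $t_f>t_*$
precede any grazing time. As $\nu\to\infty$, the functions
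$a,\phi,\dot\phi,x,h$ converge uniformly on $[t_0,t_f]$ to those of the
reflecting orbit, and $G\to0$ uniformly. On compact subsets of the flights,
$H$ and $\dot x$ converge, $K\to0$ and $R\to-m_\chi^2/\xi$, all uniformly.}
\medskip

In particular, the peak variance on $[t_0,t_f]$ is
$(\max x+o(1))M_P^2/|\xi|$, where $\max x>0$ is given by (\ref{quad}). This
differs from the $\xi^{-3/2}$ law of \cite{TMT}, which was obtained with
another closure and at fixed $m_\phi/M_P$. As a check, take $V=\mu=0$ and
$\xi>0$. Then $H\propto a^{-2}$ and $\rho\propto a^{-6}$, and (\ref{quad})
gives
\begin{equation}
\xi\langle\chi^2\rangle=\left(1-a(t_*)/a\right)^2,\qquad R=0.
\end{equation}
The end point of this solution is the state found on the lattice in \cite{FOS}.

\section{The strong coupling limit}\label{sec:limit}

We now prove Result 1. The difficulty is that the curvature becomes singular at
each impact, and could drive energy into short wavelengths.

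\subsection{Mode estimates}

Let $p_i=k_i/\nu$. For any positive function $\omega(t)$, the mode equation and
$H>0$ give
\begin{equation}
\frac d{dt}\ln\left(\dot\chi_i^2+\nu^2\omega^2\chi_i^2\right)\le
\nu\,\frac{|\omega^2-N-p_i^2/a^2|}{\omega}+2\frac{|\dot\omega|}\omega.
\label{growth}
\end{equation}

Our second tool does not involve $N$ at all. Let $Q=a^2s$ and
$L_{ij}=a^3(\chi_i\dot\chi_j-\chi_j\dot\chi_i)$, so that
$\dot L_{ij}=a(k_i^2-k_j^2)\chi_i\chi_j$. For a positive increasing function
$f$, write $f_i=f(k_i^2)$ and $f_{ij}=(f_i-f_j)/(k_i^2-k_j^2)$. When $k_i=k_j$,
$L_{ij}$ is conserved and $f_{ij}$ may be any positive constant. Define
\begin{equation}
A_f=a^2\sum_if_i\chi_i^2,\qquad I_f=QA_f+\tfrac12\sum_{i,j}f_{ij}L_{ij}^2.
\end{equation}
The derivative of the last term is
$a\sum_{i,j}(f_i-f_j)\chi_i\chi_jL_{ij}=A_f\dot Q-Q\dot A_f$. Therefore
\begin{equation}
\dot I_f=2A_f\dot Q,\qquad|\dot I_f|\le2I_f|\dot Q|/Q.\label{uhl}
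\end{equation}
Let $W$ be $I_f$ for $f_i=k_i^2$, $f_{ij}=1$. Since
$\frac12\sum L_{ij}^2=a^6(sK-\dot s^2/4)$, we have
\begin{equation}
\frac d{dt}\left(|\xi|W\right)=2a^4G\,\frac d{dt}(a^2x),\qquad
0\le xK-\frac{\dot x^2}{4|\xi|}\le\frac{|\xi|W}{a^6}.\label{W}
\end{equation}

Because $-g_0$ is bounded below by a positive constant on some interval before
$t_*$, there is a $\beta\in(0,\ell)$ such that
$S(p,t_*)\le\ell-\beta\min(p^2,1)$ for all $p$. We monitor the spectrum with
\begin{equation}
Z=\sum_iw_i(\chi_i^2+\dot\chi_i^2),\qquad w_i=e^{\beta\nu\min(p_i^2,1)}.
\end{equation}
Splitting the modes at $p_i^2=\theta$ gives, for $0<\theta\le1$,
\begin{equation}
G\le\theta x+Ze^{-\beta\theta\nu+o(\nu)}.\label{G}
\end{equation}

Let $t_\nu$ be the first time at which $Z=e^{\beta\nu/2}$, or $t_f$ if there is
none before it. Until further notice $t\le t_\nu$. Then $G\le x+\delta^3$, so
(\ref{ball}) gives $N\ge-C$. Integrating
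$c\,d(a^3\dot x)/dt=a^3(N-g)$ now yields
\begin{equation}
\int_{t_0}^{t_\nu}|N|\,dt\le C.\label{L1}
\end{equation}
Two estimates for $Z$ follow.

(A) {\em Over a bounded number of intervals of total length at most
$\tau\le1$, $\ln Z$ increases by at most $C\nu\sqrt\tau+o(\nu)$.} Take
$\omega^2=1/\tau+p_i^2/a^2$. The right side of (\ref{growth}) is at most
$\nu(\tau^{-1/2}+\tau^{1/2}|N|)+2H$, and (\ref{L1}) applies. By (i), passing
between the quadratic form in (\ref{growth}) and $\chi_i^2+\dot\chi_i^2$ costs
a factor $e^{o(\nu)}$.

(B) {\em Over an interval on which $x\ge\eta$, for fixed $\eta>0$, $\ln Z$
changes by $o(\nu)$.} Take $f_i=(1+k_i^2)w_i$, with $f_{ij}=w_i$ for equal
momenta. Then $\max(w_i,w_j)\le f_{ij}\le C\nu\max(w_i,w_j)$. Also,
\[
\tfrac12s\dot\chi_i^2-K\chi_i^2\le a^{-6}\sum_jL_{ij}^2
\le2s\dot\chi_i^2+2K\chi_i^2 .
\]
Since $s\ge\eta/\nu^2$, these give $\ln I_f=\ln Z+o(\nu)$. By (\ref{uhl}),
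$\ln I_f$ changes by at most $C/\eta$.

\subsection{The linear stage}

Let $t'$ be the first time at which $x=\delta^3$, or $t_\nu$ if that is
earlier. On $[t_0,t']$ we have $\dot x^2\le4|\xi|xK\le C\delta^2$ and
$N-g\ge-C\delta^2$. Integrating (\ref{ball}) gives $\int|N-g|dt=O(\delta)$.
Since $R=T+\mu^2x+\ep(N-g)$, Gronwall's inequality shows that
$a,H,\phi,\dot\phi$ approach the solution without $\chi$ uniformly on this
interval. In particular $\int|N-g_0|dt\to0$.

In (\ref{growth}) take $\omega^4=q^2+\eta^2$ with $q=g_0+p_i^2/a^2$. Then
$|\omega^2-q|/\omega\le2\sqrt{\max(0,-q)}+\sqrt\eta$, and $\dot\omega/\omega$
is bounded uniformly in $i$ and $\nu$. As $\eta$ is arbitrary,
$\chi_i^2+\dot\chi_i^2$ grows by at most $e^{\nu S(p_i,t)+o(\nu)}$, uniformly
in $i$. For $t\le t'$, therefore,
\begin{equation}
\ln x\le\nu[S(0,t)-\ell]+o(\nu),\qquad
\ln Z\le C\nu\max(0,t-t_*)+o(\nu).\label{upper}
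\end{equation}
Hence $\liminf t'\ge t_*$.

Suppose that $t'\ge t_*+\tau$ along a subsequence, with $\tau>0$ so small that
$g_0<0$ on $(t_a,t_*+\tau]$. Fix $t_b\in(t_a,t_*)$. Let $\psi$ solve the mode
equation of the pair in (ii), with $\psi=1$ and $\dot\psi=\nu\sqrt{-g_0}$ at
$t_b$. By conservation of $L_{ij}$ and the upper bound just proved, $\psi$ is a
combination of that pair with coefficients at most
$e^{\nu[\ell+S(0,t_b)]/2+o(\nu)}$. The function
\[
v=\frac{\dot\psi}{\nu\psi}+\nu\int_{t_b}^t(N-g)\,dt
\]
differs from $\dot\psi/\nu\psi$ by $O(1/\nu)$. While bounded, it obeys
$\dot v=-\nu[v^2+g_0+o(1)]$. It therefore cannot leave any fixed narrow strip
around $\sqrt{-g_0}$, and $\ln\psi^2=\nu[S(0,t)-S(0,t_b)]+o(\nu)$. Thus
\[
\ln x(t_*+\tau)\ge\nu[S(0,t_*+\tau)-\ell-2S(0,t_b)]+o(\nu).
\]
For $t_b$ close to $t_a$ this contradicts $x\le\delta^3$. We conclude that
$t'\to t_*$. By (\ref{upper}), $Z\le e^{o(\nu)}$ up to $t'$. So $t'<t_\nu$,
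$x(t')=\delta^3$ and $\dot x(t')\ge0$.

Next we show that the ball leaves the floor. As $g$ is uniformly Lipschitz,
there are fixed $\gamma\in(0,1)$ and $\tau>0$ with $g\le-2\gamma$ on
$[t',t'+\tau]$. By (A), after reducing $\tau$, we have
$Z\le e^{\beta\gamma\nu/2}$ there, and so $t_\nu\ge t'+\tau$. Using (\ref{G})
with $\theta=\gamma$ in (\ref{ball}), we find that while $x\ge\delta^3$,
\[
\frac c{a^3}\frac d{dt}(a^3\dot x)\ge\frac{\gamma x}{2(x+\delta)}.
\]
Hence $x$ increases, reaches $\delta$ within a time $O(\nu^{-1}\ln\nu)$, and
accelerates at a rate bounded below thereafter. So, on this interval,
\begin{equation}
x(t)\ge C^{-1}(t-t_*)^2-o(1).\label{lift}
\end{equation}

\subsection{The nonlinear stage}

By the uniform bounds, any sequence $\nu\to\infty$ has a subsequence along
which $a,\phi,\dot\phi,x,h$ converge uniformly and $t_\nu\to\bar t>t_*$. Denote
limits by bars. The quantity
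\begin{equation}
D=3F^2h^2-\rho-\tfrac12\mu^2x=\tfrac12(K+G)+\frac{3\dot x^2}{4F}\label{D}
\end{equation}
also converges uniformly. Let ${\cal Z}$ be the zero set of $\bar x$ in
$[t_*,\bar t)$. We need two facts about it.

(C) {\em $\bar D=0$ almost everywhere on ${\cal Z}$.} On ${\cal Z}$, $x$ and
$G$ tend to zero uniformly. By (\ref{L1}), $K=N(x+\delta)+G-\delta g$ then
tends to zero in $L^1({\cal Z})$. Equation (\ref{L1}) also bounds the total
variation of $a^3\dot x$. By Helly's selection theorem we may assume that
$\dot x$ converges almost everywhere to the derivative of $\bar x$, which
vanishes almost everywhere on ${\cal Z}$. Now use (\ref{D}).

(D) {\em If ${\cal Z}\cap[t_*,t_2]$ has measure zero, then $Z\le e^{o(\nu)}$
and $G\to0$ uniformly up to $\min(t_2,t_\nu)$, and the limit obeys
(\ref{flight}) there wherever $\bar x>0$.} Starting from $t'$, cut time into
intervals which end alternately when $x$ rises to $2\eta$ and when it falls to
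$\eta$. Since $\dot x$ is bounded, there are at most $C/\eta$ of them. Given
$\tau>0$, choose $\eta$ so small that those of the first kind have total length
at most $\tau$ for large $\nu$. Applying (A) to these and (B) to the others
gives $\ln Z\le C\nu\sqrt\tau+o(\nu)$, and $\tau$ is arbitrary.

Now (\ref{G}), with $\theta$ arbitrary, gives $G\to0$. Equation (\ref{W}) then
gives $|\xi|W\to0$ and $xK\to0$. Where $\bar x>0$, it follows that $K$ and $N$
tend to zero locally uniformly. So $\dot H$ and $\ddot x$ are locally bounded,
$H$ and $\dot x$ converge, and (\ref{flight}) holds in the limit. This proves
(D).

Let $t_1\in[t_*,\bar t]$ be the last time up to which the limit agrees with the
reflecting orbit, and suppose $t_1<\bar t$. Up to $t_1$ the set ${\cal Z}$ is
finite. There are three cases.

If $\bar x(t_1)>0$, then (D) applies slightly beyond $t_1$. Uniqueness for
(\ref{flight}) extends the agreement.

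If $t_1=t_*$, then (D) applies slightly beyond $t_1$ by (\ref{lift}). Since
$\bar D(t_*)=0$, the flight starts with $\dot x=0$ and $H=H_0$. Again the
agreement extends.

Otherwise $t_1$ is an impact, which is not grazing, so $\bar D>0$ near $t_1$.
By (C), ${\cal Z}$ has measure zero near $t_1$, and (D) applies. On each
component of $\{\bar x>0\}$ just after $t_1$, the limiting velocity obeys
$\dot x^2=4\bar F\bar D/3>0$. So $\bar x$ increases and cannot return to zero.
There is thus only one component, and it starts at $t_1$ because ${\cal Z}$ is
null. Continuity of $\bar D$ and $\bar h$ gives exactly (\ref{jump}), and the
agreement extends once more.

Hence $t_1=\bar t$. Now (D) gives $Z(t_\nu)\le e^{o(\nu)}$, so $t_\nu=t_f$ for
large $\nu$. All subsequences have the same limit, and Result 1 is proved.

\section{The massive case}\label{sec:mass}

Take $V=\frac12m_\phi^2\phi^2$, $\xi>0$ and $\mu>0$. The bosons are then
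heavier than the inflaton by a factor of order $\sqrt\xi$.

\medskip\noindent{\bf Result 2.} {\em Assume (i)--(iii) and that the reflecting
orbit never grazes. There is a time $t_1$, independent of $\xi$, such that the
following hold.
\begin{enumerate}
\item[(a)] On the reflecting orbit, $a^2\rho_\chi$, $a^3\rho$ and $a/t$ tend to
positive constants. Hence
$\lim_{t\to\infty}\lim_{\xi\to\infty}\rho_\chi/\rho=\infty$.
\item[(b)] For large $\xi$ and all $t\ge t_1$,
$\rho_\chi/\rho\le C\min(a,\sqrt\xi)$.
\item[(c)] If $k_{\max}=O(\sqrt\xi)$, the domination is permanent:
$\lim_{\xi\to\infty}\liminf_{t\to\infty}\rho_\chi/\rho=\infty$.
\item[(d)] If $k_{\max}=o(\sqrt\xi/\ln\xi)$, then for large $\xi$ and all
$t\ge t_1$,
\begin{equation}
\rho_\chi/\rho\asymp\min(a,\sqrt\xi).\label{ratio}
\end{equation}
\end{enumerate}}

Parts (a) and (b) hold for every cutoff allowed by (i). The cutoff in (c) can
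include all modes that are tachyonic during the linear stage. In section
\ref{ssec:graze} we verify the absence of grazing for an interval of masses.

\subsection{Virial identities}

Here all constants are uniform in $t\ge t_0$ as well as in $\xi$. The estimates
also apply to the reflecting orbit, because every quantity that we
differentiate is continuous at impacts.

From $3F^2h^2\ge\mu^2(1-F)/2$ and $\dot h\le0$, $F$ is bounded away from zero.
So $a\asymp\alpha$. The quantities $H,\HH,\dot x$ are $O(h)$, while
$x,\rho,\rho_\chi,\dot\HH$ are $O(h^2)$. Let $Y=c(x+\delta)\dot x$. Since
$\dot x^2\le4\xi xK$, we have $|Y|\le C\sqrt x(|\dot x|+\sqrt K)\le C\rho_\chi$.
The equations of motion give
\begin{equation}
\frac d{dt}(\phi\dot\phi)=\dot\phi^2-m_\phi^2\phi^2-3H\phi\dot\phi,\qquad
\dot Y=c\dot x^2+K-G-gx-3HY.\label{virial}
\end{equation}
By (\ref{hdot}), $\int_{t_0}^\infty(\dot\phi^2+K+G+\dot x^2)dt\le C$. Integrate
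the two identities (\ref{virial}) in turn, absorbing the friction terms by
Young's inequality. This bounds $\int\phi^2dt$ and then $\int x\,dt$. Hence
\begin{equation}
\int_{t_0}^\infty h^2dt\le C,\qquad h^2\le\frac C{t-t_0}.\label{int}
\end{equation}

Put $U=T(F^{-2}-1)/4$, $P=\rho/F^2-U$ and $E=\rho_\chi/F^2+U$, so that
$P+E=3h^2$. Using $\dot\rho=-3H\dot\phi^2$ one finds
$\dot P=-3\HH\dot\phi^2/F^2-\dot T(F^{-2}-1)/4$. Both $T$ and
$\dot T=6\dot\phi(m_\phi^2\phi+H\dot\phi)$ are $O(\rho)$. Together with
(\ref{hdot}), this gives
\[
\dot P=-3\HH\dot\phi^2+O(h^2\rho),\qquad
\dot E=-\HH\left(\tfrac92\dot x^2+3K+G\right)+O(h^2\rho_\chi).
\]
The identities (\ref{virial}) can be written as
\[
2\rho+\frac d{dt}(\phi\dot\phi)=2\dot\phi^2+O(h\rho),\qquad
2\rho_\chi+\dot Y=\left(c+\tfrac32\right)\dot x^2+2K+O(h\rho_\chi).
\]
Define $\tilde P=P+\frac32\HH\phi\dot\phi=\rho[1+O(h)]$ and
$E_n=E+\frac n2\HH Y=\rho_\chi[1+O(h)]$ for $n=2,3$. By (\ref{int}) we can fix
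$t_1>t_*$ after which these $O(h)$ corrections are smaller than $1/2$. For
$t\ge t_1$ the last four equations combine to give
\begin{align}
\frac d{dt}\ln(\alpha^3\tilde P)&=O(h^2),\label{P}\\
\frac d{dt}\ln(\alpha^2E_2)&=
-\frac{\HH}{E_2}\left[K+G+(3-c)\dot x^2\right]+O(h^2),\label{E2}\\
\frac d{dt}\ln(\alpha^3E_3)&=
\frac{\HH}{E_3}\left[\tfrac34(2c-3)\dot x^2-G\right]+O(h^2).\label{E3}
\end{align}
The error terms have bounded integrals, by (\ref{int}).

\subsection{The final abundance}

In the absence of grazing, $\rho$ and $\rho_\chi$ are positive at $t_1$ on the
reflecting orbit. By Result 1 and (\ref{energy}), both are $\asymp1$ at $t_1$
for large $\xi$. Equation (\ref{P}) then gives $\alpha^3\rho\asymp1$. Since
$\rho\to0$, we have $\alpha\to\infty$.

(a) On the orbit the bracket in (\ref{E2}) vanishes. So $\alpha^2\rho_\chi$ and
$\alpha^3\rho$ have positive limits. By (\ref{energy}), so does
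$\dot\alpha=\alpha\HH$. Finally, $a/\alpha\to1$.

(b) The bracket in (\ref{E2}) is non-negative, so $\alpha^2\rho_\chi\le C$.
Consequently $\dot x^2\le4\xi xK\le C\xi\rho_\chi/\alpha^2$. Integrating
(\ref{E3}) from $\alpha=\sqrt\xi$ gives $\alpha^3\rho_\chi\le C\sqrt\xi$ at all
later times.

(c) Let $p=k_{\max}/\sqrt\xi=O(1)$. Then
$G\le p^2x/a^2\le C\rho_\chi/\alpha^2$, and (\ref{E3}) gives
\begin{equation}
(\alpha^3\rho_\chi)(t)\ge C^{-1}(\alpha^3\rho_\chi)(t_2)
\qquad(t\ge t_2\ge t_1).\label{mono}
\end{equation}
By (a) and Result 1, the right side is as large as we please if we take first
$t_2$ and then $\xi$ large.

(d) Now $p\ln\xi\to0$. Let $J(t)$ be the integral from $t_1$ to $t$ of
$\HH[K+G+\dot x^2/2\xi]/E_2$. Consider times for which $J\le1$ and
$\alpha\le\sqrt\xi$. By (\ref{E2}), $\rho_\chi\asymp\alpha^{-2}$ there. So
$\dot\alpha\asymp1$, $x=O(\alpha^{-2})$ and $\dot x=O(\alpha^{-1})$. Equation
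(\ref{W}) gives $\xi W\le C(p^2\alpha^2+1/\xi)$, and hence
\[
xK\le C\sigma^2\alpha^{-4},\qquad\sigma\equiv p+\alpha/\sqrt\xi.
\]
Where $x\ge\sigma\alpha^{-2}$, this gives $K\le C\sigma\alpha^{-2}$. Elsewhere
we use $K=(N-g)(x+\delta)+G+gx$ with $\delta\le\sigma\alpha^{-2}$. Since
$G\le x$, (\ref{ball}) provides a constant $C_0$ with $N-g+C_0\ge1$. In both
regions,
\[
\dot J\le C\,\frac\sigma\alpha\,(N-g+C_0)
\le C\,\frac\sigma\alpha\,(c\ddot x+C).
\]
The factor $\sigma/\alpha$ is positive, decreasing and $o(1)$, and $\dot x$ is
bounded. After an integration by parts the $\ddot x$ term therefore contributes
$o(1)$. Thus
\[
J\le C\alpha/\sqrt\xi+Cp\ln\xi+o(1)=C\alpha/\sqrt\xi+o(1).
\]
By continuity, $J<1$ until $\alpha=b\sqrt\xi$, for some fixed $b>0$. So
$\alpha^2\rho_\chi\asymp1$ up to that time, and (\ref{mono}) gives
$\alpha^3\rho_\chi\ge C^{-1}\sqrt\xi$ afterwards. Together with (b), this
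proves (\ref{ratio}).

For $a\gg\sqrt\xi$ the term $\dot x^2$ in $\rho_\chi$ is negligible, and
$\rho_\chi$ is the ordinary energy density of the particles. Equation
(\ref{ratio}) then says that the number of bosons per inflaton,
$(\rho_\chi/m_\chi)/(\rho/m_\phi)$, stays between two positive constants as
$m_\chi/m_\phi\to\infty$.

\subsection{Absence of grazing}\label{ssec:graze}

Grazing requires $T\le-\mu^2$, and $T\ge-2\rho$. It is therefore impossible
once $\rho<\mu^2/2$, and only the earlier part of the orbit needs to be
checked. For the heaviest bosons that are amplified, no check is needed.

\medskip\noindent{\bf Result 3.} {\em Let $R_0(t_0)>0$, as during inflation,
and put $\mu_c^2=-\min R_0$. There is a $\mu_1<\mu_c$ such that the orbit never
grazes if $\mu_1<\mu<\mu_c$, for any $\ell$ allowed by (iii).}
\medskip

First consider the solution without $\chi$, on which $R_0=T$. With
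$z=m_\phi^2\phi+H\dot\phi$ we have
\begin{equation}
\dot T=6\dot\phi z,\qquad\dot z=\dot\phi\,(m_\phi^2+\dot H-2H^2)-Hz.\label{z}
\end{equation}
At a critical point with $T<0$ we have $z=0$. Writing $u=H^2/m_\phi^2$, we find
there
\[
T=-6m_\phi^2\,\frac{u(1-2u)}{1+u},\qquad
\ddot T=6m_\phi^2\dot\phi^2\,\frac{1-4u-2u^2}{1+u}.
\]
The first such point is approached with $T$ decreasing, so $\ddot T\ge0$.
Equality is impossible: since $\ddot H=2H\dot\phi^2>0$ and $\dot H<0$, it would
give $\dddot T>0$, and $T$ would be increasing just before. So $1-4u-2u^2>0$.
In this range $u(1-2u)/(1+u)$ increases with $u$, and $u$ decreases with time.
The first such point, $t_c$, is therefore the unique global minimum of $R_0$,
and it is non-degenerate.

As $\mu\to\mu_c$ we have $t_*\to t_c$, uniformly in $\ell$. On the orbit put
$\hat g=\mu^2+T$. Both $\hat g$ and its derivative tend to zero at $t_*$. The
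speed $|\dot x|$ is continuous, and grows at a rate at most $|g|/3$. Hence, on
$[t_*,t_c+\tau_0]$ with $\tau_0$ small and fixed, $\phi,\dot\phi,H$ stay close
to their values at $t_c$ on the solution without $\chi$. So does
$\dot H=-2H^2-\mu^2/6$ during flights. By (\ref{z}), $\ddot T\ge C^{-1}$ in
flight. At impacts $H$ jumps upwards, and so does $\dot T$. Thus $\hat g$ is
uniformly convex on this interval.

In flight, $d[a^4(3H^2-\rho)]/dt=-a^4H\hat g$. By (\ref{quad}), the first
flight therefore lasts beyond the zero of $\hat g$. After that zero
$\hat g>0$, so there is no grazing before $t_c+\tau_0$.

Fix $\tau<\tau_0$ and take $\mu$ close enough to $\mu_c$. Up to $t_c+\tau$ we
have $g=O(\tau)$, $\dot x=O(\tau^2)$ and $x=O(\tau^3)$, so $B=O(\tau^4)$. Also
$\hat g(t_c+\tau)\ge\tau^2/C$. From then until $t_c+\tau_0$, $\hat g$ is
positive and increasing, so $B/\hat g$ is non-increasing by (\ref{B}). Thus
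$B=O(\tau^2)$. As $\tau$ is arbitrary, $B\to0$ on $[t_*,t_c+\tau_0]$ when
$\mu\to\mu_c$.

Finally choose $t_2>t_c+\tau_0$ with $3H_0^2(t_2)<\mu_c^2/4$. On
$[t_c+\tau_0,t_2]$ we have $\mu_c^2+R_0\ge2\gamma$ for some $\gamma>0$. As long
as $\hat g\ge\gamma$, (\ref{B}) gives $\dot B\le CB$. So $x,\dot x\to0$ and
$3H^2-\rho\to0$, and the orbit converges to the solution without $\chi$. The
condition $\hat g\ge\gamma$ therefore persists up to $t_2$, by which time
$\rho<\mu^2/2$. This proves Result 3.

\section{Conclusions}

At strong coupling, geometric reheating has a simple nonlinear continuation.
Backreaction cancels the effective mass of $\chi$, but the variance continues
to grow to order $M_P^2/|\xi|$. The evolution then consists of flights at
constant curvature, joined by the elastic impacts (\ref{jump}). Heavy bosons in
this state have negative mean pressure, and they overtake a quadratic inflaton
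without exhausting it. This establishes, within the mean-field equations, the
domination by non-minimally coupled fields suggested in \cite{BL}.

The results are asymptotic in the joint limit (i)--(iii), and we have not
bounded the error at a given $\xi$ and $m_\phi/M_P$. Metric and inflaton
inhomogeneities, self-interactions and decays are not included, so domination
by $\chi$ does not yet give a radiation era. We expect grazing to be
exceptional, but for the quadratic inflaton we have excluded it only in the
range of Result 3. It also remains open whether the lower bound in
(\ref{ratio}) survives when the cutoff is raised far enough to resolve the
curvature spikes.

\end{document}
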